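# Distant set distinguishing total colourings with Δ + r + O(1) colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybyło conjectured that, for every $r$, every graph with sufficiently large constant minimum degree has a proper total colouring with $\Delta+O_r(1)$ colours in which vertices at distance at most $r$ have different palettes. We prove this conjecture. For large $\Delta$, minimum degree $r-1$ and $\Delta+r+146$ colours suffice. For every $r\ge4$ the degree condition is best possible, and $\Delta+r+2$ colours can be necessary. One step of the proof also gives a short argument that every graph has total chromatic number at most $\Delta+94$.

## 1. Introduction

Graphs are finite and simple, with maximum degree $\Delta$ and minimum degree $\delta$. In a proper total colouring, the *palette* of a vertex consists of its own colour and the colours of its incident edges. Let $\chi''(G)$ be the total chromatic number. Let $\chi''_{a,r}(G)$ be the least number of colours in a proper total colouring in which distinct vertices at distance at most $r$ have different palettes.

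**Conjecture (Przybyło [11]).** For every $r\ge1$ there are constants $\delta_0$ and $C$ such that $\chi''_{a,r}(G)\le\Delta+C$ whenever $\delta\ge\delta_0$.

### Previous results

To my knowledge, the best previous general bounds are the following.

- Molloy and Reed [10] proved $\chi''(G)\le\Delta+C_1$ for large $\Delta$, with $C_1=10^{26}$. They remark that a more careful argument would lower the constant to 500.
- Using their theorem, Coker and Johannson [3] proved the case $r=1$ of the conjecture, with no condition on $\delta$.
- For $r\ge2$ and $\delta\ge r+2$, Przybyło [11] proved $\chi''_{a,r}(G)\le\Delta+O(\Delta/\log\Delta)$.
- For $\delta\ge\varepsilon\Delta$ and large $\Delta$, he proved $\chi''_{a,r}(G)\le\Delta+C_1+\varepsilon^{-2}(7r+170)+r+5$.
- He also showed that $\delta_0\ge r-1$ is necessary for $r\ge7$, and that $\delta_0\ge r-2$ is necessary for $4\le r\le6$.

### New results

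**Theorem 1.** For every $r\ge1$ there is $\Delta_0$ such that every graph $G$ with $\Delta\ge\Delta_0$ and $\delta\ge r-1$ satisfies
$$\chi''_{a,r}(G)\le\Delta+r+146.$$

This proves the conjecture with $\delta_0=r-1$. Indeed, if $\Delta<\Delta_0$, colour the edges properly with $\Delta+1$ colours. Then colour the vertices greedily with $(\Delta+1)^r$ further colours so that vertices within distance $r$ get different colours. This uses a number of colours bounded in terms of $r$.

The proof does not use the Molloy–Reed theorem, and one of its steps improves that theorem.

**Theorem 2.** Every graph satisfies $\chi''(G)\le\Delta+94$.

For $r\ge4$, the degree condition in Theorem 1 is optimal, and the number of colours is optimal to within 144.

**Theorem 3.** Let $r\ge4$.

(a) There are graphs with arbitrarily large $\delta$ and $\chi''_{a,r}(G)\ge\Delta+r+2$.

(b) For some $\eta=\eta(r)>0$, there are graphs with $\delta=r-2$, arbitrarily large $\Delta$, and $\chi''_{a,r}(G)\ge(1+\eta)\Delta$.

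Part (b) is due to Przybyło for $r\ge7$.

### Method

The proof of Theorem 1 has three ingredients.

1. For any proper edge colouring, there is a proper vertex colouring that clashes with it only on a subgraph of bounded degree (Section 3).
2. After $O(\log\Delta)$ rounds of random Kempe switches, each edge palette occurs only $O(\log^3\Delta)$ times among the relevant nearby vertices (Section 4). The paths may be arbitrarily long, but a switch changes only the palettes of the two ends. This allows the Local Lemma to be applied in every round.
3. A final local recolouring removes the remaining coincidences (Section 5).

Recolouring clashing "reject" edges with new colours is a standard device, used in [10]. Distinguishing vertices by uncolouring random edges goes back to Hatami [7] and is used in [3, 11]. Kempe switches are used to balance palettes globally in [2]. In [14] they are combined with random colour pairings to spread missing colours, for a different problem.

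## 2. Tools

We use four published results.

**Vizing's theorem.** Every graph has a proper edge colouring with $\Delta+1$ colours.

**Haxell's theorem [8].** Suppose a graph has maximum degree at most $D\ge1$ and its vertices are partitioned into parts of size at least $2D$. Then some independent set contains one vertex from each part.

**Local Lemma** (see [1]). Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none occurs.

**Finner's inequality [6].** Let $g_1,\dots,g_n$ be nonnegative functions of finitely many independent random variables. If each variable affects at most two of the functions, then $\mathbb E\prod_i g_i\le\prod_i(\mathbb E g_i^2)^{1/2}$.

We also need a weighted form of the counting argument of Rosenfeld [12] and Wanless and Wood [13]. Consider finitely many variables, where the variable $\xi$ has $N_\xi$ possible values and a weight $\omega_\xi>0$. A *partial assignment* $\gamma$ gives values to some of the variables, and we regard it as a set of variable–value pairs. Its weight $\omega(\gamma)$ is the product of the weights of the variables it involves.

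**Lemma 4.** Let $\mathcal B$ be a family of nonempty partial assignments. Suppose that every variable $\xi$ satisfies
$$N_\xi\omega_\xi-\sum_{\gamma\in\mathcal B\text{ involving }\xi}\omega(\gamma)\ \ge\ 1.\tag{1}$$
Then some assignment of all the variables contains no member of $\mathcal B$.

*Proof.* For a set $U$ of variables, let $g(U)$ count the assignments of $U$ containing no member of $\mathcal B$. Since $g(\emptyset)=1$, it suffices to prove $g(U-\xi)\le\omega_\xi g(U)$ for all $\xi\in U$. We use induction on $|U|$.

The good assignments of $U-\xi$ have $N_\xi g(U-\xi)$ extensions to $U$. Each bad extension contains some $\gamma\in\mathcal B$ involving $\xi$. If $W\subseteq U$ is the variable set of $\gamma$, then at most $g(U\setminus W)$ extensions contain $\gamma$. By induction, $g(U\setminus W)\le g(U-\xi)\,\omega(\gamma)/\omega_\xi$. Subtracting these terms and applying (1) gives $\omega_\xi g(U)\ge g(U-\xi)$. ∎

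## 3. Fitting a vertex colouring to an edge colouring

**Lemma 5.** Let $G$ have maximum degree at most $D\ge1$, and let $\varphi$ be a proper edge colouring from a set of $D+1$ colours. There is a proper vertex colouring $c$ from the same set such that, for every vertex $x$, the set
$$W_x=\{w\in N(x):c(w)=\varphi(wx)\}$$
has at most 91 elements.

*Proof.* Choose a proper vertex colouring $c$ minimising $M=\max_x|W_x|$, and suppose that $M\ge92$. The sets $W_x$ are pairwise disjoint, because each vertex $w$ has at most one incident edge of colour $c(w)$.

**Alternative colours.** Give each vertex $v$ exactly $D$ *slots*: one for each neighbour, and $D-d(v)$ dummy slots. Call a neighbour of $v$ *unique* if no other neighbour of $v$ has its colour. Call a colour *free* at $v$ if $c$ uses it neither on $v$ nor on a neighbour of $v$.

If $v$ has $p$ unique neighbours, then at most $p+(D-p)/2$ colours appear on $N(v)$. So at least $(D-p)/2$ colours are free at $v$. We can therefore assign a colour $f(v,i)$ to each slot $i$ as follows. For a unique neighbour $u$, put $f(v,u)=c(u)$. Give the other $D-p$ slots free colours, using each at most twice. Then $f(v,\cdot)$ takes each value at most twice, and never takes the value $c(v)$.

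**Moves.** Each slot $i$ of a vertex $w$ defines a *move owned by* $w$. Its *primary recolouring* gives $w$ the colour $f(w,i)$. If $i$ is the slot of a unique neighbour $u$, the move also has a *secondary recolouring*, which gives $u$ the colour $f(u,w)$. Different slots are regarded as different moves, so each vertex owns exactly $D$ moves.

A single move preserves properness. This is clear if there is no secondary recolouring. Otherwise $w$ receives $c(u)$, which appears on no other neighbour of $w$. The vertex $u$ receives $f(u,w)\ne c(u)$, which appears on no neighbour of $u$ other than possibly $w$.

For each vertex $v$ and colour $a$, "give $v$ the colour $a$" is the primary recolouring of at most two moves, and the secondary recolouring of at most two moves. We say that this recolouring *points at* $x$ if $vx$ is an edge with $\varphi(vx)=a$. Each recolouring points at no more than one vertex, and at most $D$ recolourings point at a given vertex.

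**Conflicts.** Two moves with different owners *conflict* if

1. they recolour a common vertex; or
2. they give the same colour to two adjacent vertices; or
3. their primary recolourings point at the same vertex, or their secondary recolourings do.

Consider a move that recolours its owner $w$ and possibly a second vertex $u$. A conflict of type 1 comes from a move owned by $u$, or from a move whose secondary recolouring is at $u$ or $w$. There are at most $3D$ of these. There are at most $2\cdot D\cdot4=8D$ conflicts of type 2, and at most $2\cdot D\cdot2=4D$ of type 3. So the conflict graph has maximum degree at most $15D$.

**Improving $c$.** For every $x$ with $|W_x|\ge90$, choose three disjoint 30-element subsets of $W_x$. All the chosen subsets are disjoint, and the vertices of each own $30D$ moves in total. By Haxell's theorem, we can choose one move for each subset with no two in conflict. Perform all these moves simultaneously, which is possible since there is no conflict of type 1.

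The new colouring is proper. If the ends of an edge are recoloured by different moves, their colours differ because there is no conflict of type 2. Otherwise they have the colours they would have after at most one move.

There is no conflict of type 3, so each $W_x$ gains at most two vertices. Each $W_x$ of size at least 90 loses at least three. Hence all the new sets have size at most $\max\{M-1,91\}<M$, a contradiction. ∎

**Proof of Theorem 2.** We may assume $\Delta\ge1$. Apply Lemma 5 with $D=\Delta$ to an edge colouring given by Vizing's theorem. The edges that have the same colour as one of their ends form a graph of maximum degree at most 92. Recolour them properly with 93 new colours. ∎

## 4. Spreading the edge palettes

In Sections 4 and 5, fix $r$ and let $G$ be as in Theorem 1, with $\Delta$ sufficiently large. Implied constants depend only on $r$. Isolated vertices are irrelevant, so assume there are none. Put
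$$K=\Delta+r+1,\qquad s=150,$$
and use $\mathbb Z_K$ as the set of colours. For an edge colouring $\varphi$, let $S_\varphi(v)$ be the set of colours on the edges at $v$.

Vertices of different degrees have palettes of different sizes. So $v$ only needs to be distinguished from the other members of
$$B(v)=\{u:\operatorname{dist}(u,v)\le r,\ d(u)=d(v)\}.$$
Note that $u\in B(v)$ if and only if $v\in B(u)$, and that
$$|B(v)|\le1+d(v)K^{r-1}\le K^r.\tag{2}$$

Call $v$ *tiny* if $d(v)\le r+s$. For sets of colours, say that $S$ is *close to* $T$ if $|T\setminus S|\le1$ and $|S\setminus T|\le s$.

**Proposition 6.** There are a proper edge colouring $\varphi:E(G)\to\mathbb Z_K$ and a number $L=O(\log^3K)$ such that the following hold for every vertex $v$ and every $T\subseteq\mathbb Z_K$.

(a) If $v$ is tiny, at most $L$ vertices $u\in B(v)$ have $S_\varphi(u)=T$.

(b) If $v$ is not tiny, at most $L$ vertices $u\in B(v)$ have $S_\varphi(u)$ close to $T$.

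### 4.1. A short shuffle of the colours

A reflection $a\mapsto h-a$ of $\mathbb Z_K$ splits the colours into disjoint pairs and fixed points. Let $J=\lceil5\log_2K\rceil$. Given $h_1,\dots,h_J$, let $\sigma_j$ be the random permutation that swaps each pair of the reflection $a\mapsto h_j-a$ with probability $1/2$. All these choices are independent.

**Lemma 7.** One can choose $h_1,\dots,h_J$ so that, for all sets $S,S'\subseteq\mathbb Z_K$ of the same size $d$ with $0<d<K$,
$$\Pr\big(\sigma_J\cdots\sigma_1(S)=S'\big)\le e\,(k/K)^k,\qquad\text{where }k=\min\{d,K-d\}.$$

*Proof.* Let $R_h$ be the permutation matrix of $a\mapsto h-a$. If the coordinates of a vector $q$ sum to zero, then $\sum_h\langle q,R_hq\rangle=0$. Hence the average over $h$ of $\|\frac12(I+R_h)q\|^2$ is $\frac12\|q\|^2$.

Put $P_0=I$ and $P_j=\frac12(I+R_{h_j})P_{j-1}$. Column $a$ of $P_j$ is the distribution of $\sigma_j\cdots\sigma_1(a)$. Let $U$ be the matrix with all entries $1/K$, and apply the preceding observation to the columns of $P_{j-1}-U$. We can choose $h_j$ so that the sum of the squared entries of $P_j-U$ is at most half that of $P_{j-1}-U$.

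This sum starts at $K-1$, so it ends at most $K^{-4}$. Thus every entry of $P_J$ is at most $K^{-1}+K^{-2}$. In particular, each colour lies in $\sigma_J\cdots\sigma_1(S)$ with probability at most $(d/K)(1+1/K)$.

Now perform the random swaps one at a time, and let $Z$ be the current image of $S$. The following correlation inequality, familiar from the symmetric exclusion process, holds throughout:
$$\Pr(T\subseteq Z)\le\prod_{a\in T}\Pr(a\in Z)\qquad\text{for all }T\subseteq\mathbb Z_K.$$
It holds initially, since $Z=S$ is deterministic. Consider a random swap of $a$ and $b$.

- If $T$ contains neither colour, both sides are unchanged.
- If $T$ contains exactly one, each side becomes the average of its old values for $T$ and $T\mathbin\triangle\{a,b\}$.
- If $T$ contains both, the left side is unchanged, and the right side does not decrease by the AM–GM inequality.

Taking $T=S'$ at the end gives the bound $(d/K)^d(1+1/K)^d\le e(d/K)^d$. Applying this to the complements of $S$ and $S'$ gives the same bound with $K-d$ in place of $d$. ∎

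### 4.2. Proof of Proposition 6

Fix $h_1,\dots,h_J$ as in Lemma 7. Let $\mathcal F(v,T)$ be the family of $d(v)$-element sets of colours that are equal to $T$ (if $v$ is tiny) or close to $T$ (otherwise). For $0\le j\le J$, put
$$f_j^{v,T}(S)=\Pr\big(\sigma_J\cdots\sigma_{j+1}(S)\in\mathcal F(v,T)\big).$$
Then $f_J^{v,T}$ is the indicator of $\mathcal F(v,T)$, and
$$f_{j-1}^{v,T}(S)=\mathbb E\,f_j^{v,T}(\sigma_j(S)).\tag{3}$$

Start with any proper edge colouring $\varphi_0:E(G)\to\mathbb Z_K$. We construct proper edge colourings $\varphi_1,\dots,\varphi_J$ while controlling
$$X_j(v,T)=\sum_{u\in B(v)}f_j^{v,T}(S_{\varphi_j}(u)),\qquad
\Phi_j(v)=\sum_{T\subseteq\mathbb Z_K}\Big(e^{X_j(v,T)/(j+1)}-1\Big).$$
The proposition follows, with $\varphi=\varphi_J$, once we show that $X_J(v,T)=O(\log^3K)$.

**Initial values.** We claim that $X_0(v,T)=O(1)$. Write $d=d(v)$ and $k=\min\{d,K-d\}$. By Lemma 7,
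$$X_0(v,T)\le e\,|B(v)|\,|\mathcal F(v,T)|\,(k/K)^k.$$
Since $k\le K/2$, we have $K^m(k/K)^k\le k^m2^{m-k}$ whenever $m\le k$. There are three cases.

- If $v$ is tiny, then $|\mathcal F(v,T)|\le1$ and $|B(v)|=O(K^{r-1})$. Also $r-1\le k=d\le r+s$, so $X_0(v,T)=O(1)$.
- If $r+s<d\le K/2$, then $|\mathcal F(v,T)|\le(K+1)^{s+1}$. Taking $m=r+s+1$ gives $X_0(v,T)=O(k^{r+s+1}2^{-k})=O(1)$.
- If $d>K/2$, then $k\ge r+1$. If $\mathcal F(v,T)$ is nonempty, at most $k+s$ colours lie outside $T$, so $|\mathcal F(v,T)|\le(K+1)(k+s+1)^s$. Taking $m=r+1$ gives $X_0(v,T)=O((k+s+1)^sk^{r+1}2^{-k})=O(1)$.

Any set $S$ belongs to $\mathcal F(v,T)$ for at most $(K+1)^{s+1}$ sets $T$. Hence $\sum_TX_0(v,T)=O(K^{r+s+1})$. Since $e^x-1\le xe^x$ for $x\ge0$,
$$\Phi_0(v)=O(K^{r+s+1}).\tag{4}$$

**One round.** Suppose $\varphi_{j-1}$ has been fixed. For each pair $\{a,b\}$ of the $j$th reflection, the edges coloured $a$ or $b$ form disjoint paths and cycles. For each of these paths, toss an independent fair coin to decide whether to interchange $a$ and $b$ on it. The colour pairs are disjoint, so the result is a proper edge colouring $\varphi_j$.

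A vertex is an end of an $\{a,b\}$-path exactly when it sees precisely one of $a$ and $b$. This has two consequences.

- Each coin affects $S_{\varphi_j}(u)$ for only two vertices $u$.
- For each $u$, the set $S_{\varphi_j}(u)$ has the same distribution as $\sigma_j(S_{\varphi_{j-1}}(u))$.

Fix $v$ and $T$. Put $Y_u=f_j^{v,T}(S_{\varphi_j}(u))\in[0,1]$ and $\lambda=1/(j+1)$. By (3), $\sum_{u\in B(v)}\mathbb EY_u=X_{j-1}(v,T)$. Finner's inequality and convexity give
$$\mathbb E\,e^{\lambda X_j(v,T)}
\le\prod_{u\in B(v)}\big(1+(e^{2\lambda}-1)\mathbb EY_u\big)^{1/2}
\le\exp\Big(\frac{e^{2\lambda}-1}{2}X_{j-1}(v,T)\Big).$$
Comparing power series shows that $(e^{2\lambda}-1)/2\le\lambda/(1-\lambda)=1/j$. Subtracting 1 and summing over $T$, we obtain $\mathbb E\,\Phi_j(v)\le\Phi_{j-1}(v)$.

Let $M=6K^{2r+1}$. By Markov's inequality, the event $\Phi_j(v)>M\Phi_{j-1}(v)$ has probability at most $1/M$. It is determined by the coins of the at most $K^{r+1}$ paths with an end in $B(v)$. By (2), each coin is used by at most $2K^r$ of these events. So each event is mutually independent of all but at most $2K^{2r+1}$ others. By the Local Lemma, we can fix $\varphi_j$ so that $\Phi_j(v)\le M\Phi_{j-1}(v)$ for every $v$.

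**Conclusion.** After $J$ rounds, (4) gives
$$e^{X_J(v,T)/(J+1)}\le1+\Phi_J(v)\le1+M^J\cdot O(K^{r+s+1}).$$
Therefore $X_J(v,T)=O(J^2\log K)=O(\log^3K)$. ∎

## 5. Proof of Theorem 1

Take $\varphi$ and $L\ge1$ from Proposition 6, and write $S(v)=S_\varphi(v)$. Call a vertex *large* if its degree exceeds $K/8$, and *small* otherwise. Tiny vertices are small.

Apply Lemma 5 with $D=K-1$, and keep the resulting colouring $c$ only on the large vertices. A large vertex $w$ *rejects* its incident edge of colour $c(w)$, if there is one. Every vertex is incident with at most 92 rejected edges.

Let $A(v)$ be the set of colours of the non-rejected edges at $v$, together with $c(v)$ if $v$ is large.

### 5.1. The variables

We introduce three kinds of variables, whose values are colours.

- Each large vertex $w$ has a variable $z_w$. Its values are the colours of the non-rejected edges at $w$, except that we exclude $\varphi(wv)$ for every neighbour $v\in B(w)$ with $A(w)\subseteq A(v)$.
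- Each large vertex $w$ that rejects an edge $wx$ with $x$ tiny has a variable $y_w$, which is said to *serve* $x$. Its values are the colours of the non-rejected edges at $w$ that do not belong to $S(x)$.
- Each small vertex $v$ has a variable $t_v$. Its values are the colours outside $S(v)$ that $c$ does not use on a large neighbour of $v$.

In the first item, $v\in B(w)$ and $A(w)\subseteq A(v)$ imply $|A(w)\setminus S(v)|\le1$. Since $|A(w)|\ge d(v)-92$, they also imply $|S(v)\setminus A(w)|\le93$. Thus $S(v)$ is close to $A(w)$, and Proposition 6(b) shows that at most $L$ values are excluded.

Call the $z_w$ and $y_w$ *edge variables*. By discarding values, we arrange that each edge variable has exactly
$$N=\lfloor K/8-92-L-r-s\rfloor=(1/8-o(1))K$$
values, and that each $t_v$ has exactly $N'=\lceil3K/4\rceil$ values. Give each edge variable weight $9/K$, and each $t_v$ weight $2/K$.

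An edge variable of $w$ with value $a$ *selects* the edge at $w$ with $\varphi$-colour $a$, and *hits* the other end of that edge. At most $2K$ variable–value pairs hit any given vertex. A variable serving $x$ cannot hit $x$, because selected edges are not rejected.

An assignment of all the variables defines a partial total colouring, obtained from $\varphi$ and $c$ as follows.

1. Uncolour all rejected edges and all selected edges.
2. For each variable $y_w$, colour the edge rejected by $w$ with the value of $y_w$.
3. Colour each small vertex $v$ with the value of $t_v$.

We forbid the following partial assignments.

- **(F1)** Fifty-one edge variables hit the same vertex.
- **(F2)** The variables $t_u,t_v$ of two adjacent small vertices have the same value.
- **(F3)** Two edge variables select the same edge.
- **(F4)** For a tiny vertex $x$, two variables among $t_x$ and those serving $x$ have the same value.

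If none of these occurs, the partial colouring is proper. Adjacent vertices have different colours by the properness of $c$, the choice of values for $t_v$, and (F2). At a large vertex $w$, only the edge rejected by $w$ can receive a new colour. That colour comes from a non-rejected edge at $w$ which is now uncoloured, so it causes no clash at $w$. At a small vertex $v$, all newly assigned colours lie outside $S(v)$, and they are distinct by (F4).

Moreover, each vertex is then incident with at most $92+2+50=144$ uncoloured edges. By Vizing's theorem, 145 new colours complete the colouring. The total number of colours is $K+145=\Delta+r+146$.

Let $Q(v)\subseteq\mathbb Z_K$ be the palette of $v$ in the partial colouring. The completion uses only colours outside $\mathbb Z_K$. It therefore suffices to avoid (F1)–(F4) while ensuring that $Q(u)\ne Q(v)$ whenever $u\in B(v)\setminus\{v\}$.

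### 5.2. Patterns

If $v$ is large, its only *compulsory* variable is $z_v$. If $v$ is small, its compulsory variables are $t_v$ and all variables serving $v$.

A *pattern at $v$* is a partial assignment, containing none of (F1)–(F4), that consists of

- values for all the compulsory variables of $v$, and
- values for zero or more further edge variables, each of which hits $v$.

A pattern has at most 50 hitting variables, and $O(1)$ variables altogether. Its *outcome* is the following set.

- If $v$ is large, delete all the values of the pattern from $A(v)$.
- If $v$ is small, delete the values of the hitting variables from $A(v)$ and add the values of the compulsory variables.

Suppose a full assignment avoids (F1)–(F4). Its restriction to the compulsory variables of $v$ and the variables hitting $v$ is then a pattern with outcome $Q(v)$. For large $v$, the variable $y_v$ does not affect $Q(v)$: it only moves a colour between two edges at $v$, and by (F3) no other variable selects the edge that it selects.

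We add one more family of forbidden partial assignments.

- **(F5)** The unions $\alpha\cup\beta$, where $\alpha$ is a pattern at some vertex $v$, $\beta$ is a pattern at some $u\in B(v)\setminus\{v\}$, the two patterns agree on common variables, and their outcomes are equal.

It remains to find a full assignment avoiding (F1)–(F5).

**Claim A.** For each variable $\xi$, the sum of $\omega(\alpha)$ over all pairs $(v,\alpha)$, with $\alpha$ a pattern at $v$ involving $\xi$, is $O(1)$.

*Proof.* Fix $v$. The total weight of all sets of variable–value pairs hitting $v$ is at most $(1+9/K)^{2K}\le e^{18}$. Summing over the values of each of the $O(1)$ compulsory variables contributes a factor at most 2. So the patterns at $v$ have total weight $O(1)$. In the same way, those containing a prescribed hitting pair have total weight $O(1/K)$.

The variable $\xi$ is compulsory for only one vertex. In every other pattern involving $\xi$ it is a hitting variable, and each of its at most $K$ values determines the vertex that it hits. The claim follows. ∎

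**Claim B.** Fix a pattern $\alpha$ at $v$. The sum of $\omega(\beta\setminus\alpha)$ over all pairs $(u,\beta)$ as in (F5) is $O(L/K)$.

*Proof.* Let $T$ be the outcome of $\alpha$.

First, any vertex $u$ has only $O(1)$ patterns with outcome $T$. Indeed, deleted values lie in $A(u)$ and added values lie outside it. So the set of values of such a pattern is exactly $A(u)\mathbin\triangle T$, and this set must have size $O(1)$. Each of these values can be taken only by a compulsory variable of $u$, or by one of the at most two edge variables at the other end of the edge of that colour at $u$.

*Case 1: $v$ is not tiny.* Then $u$ is not tiny either. The outcome of $\beta$ is obtained from $S(u)$ by adding at most one colour and deleting at most $92+51\le s$ colours. Hence $S(u)$ is close to $T$. By Proposition 6(b), there are $O(L)$ pairs $(u,\beta)$. It is enough to show that $\beta\not\subseteq\alpha$ for each of them, since then $\omega(\beta\setminus\alpha)\le9/K$.

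If $u$ and $v$ are small, then $\beta$ involves $t_u$ and $\alpha$ does not. Suppose they are large and $\beta\subseteq\alpha$. Then $z_u$ occurs in $\alpha$, so it hits $v$ and has value $\varphi(uv)$. Also
$$A(u)=T\cup\{\text{values of }\beta\}\subseteq T\cup\{\text{values of }\alpha\}=A(v).$$
But then $\varphi(uv)$ was excluded from the values of $z_u$, a contradiction.

*Case 2: $v$ is tiny, of degree $d$.* We first show that $\alpha$ and $\beta$ have no common variable. A common variable would be an edge variable. It cannot serve both $u$ and $v$, and it cannot hit both. So it would serve one and hit the other. Its value would then belong to exactly one of the two outcomes, which is impossible.

Every rejected edge at $u$ corresponds to exactly one variable serving $u$. By (F3), the variables hitting $u$ have distinct values. Thus the colours in $S(u)\setminus T$ correspond bijectively to the variables of $\beta$ other than $t_u$. If $|S(u)\setminus T|=i$, it follows that
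$$\omega(\beta\setminus\alpha)=\omega(\beta)=O(K^{-i-1}).$$

Since $|T|\le d+1=O(1)$, there are $O(K^i)$ sets $S$ with $|S\setminus T|=i$. By Proposition 6(a), each equals $S(u)$ for at most $L$ vertices $u\in B(v)$. The required sum is therefore at most
$$\sum_{i=0}^dO(K^i)\cdot L\cdot O(K^{-i-1})=O(L/K).\qquad∎$$

### 5.3. Applying Lemma 4

Fix a variable $\xi$. The definition of (F5) is symmetric in the two patterns. So every member of (F5) involving $\xi$ can be written as $\alpha\cup\beta$ with $\alpha$ involving $\xi$, and its weight is $\omega(\alpha)\,\omega(\beta\setminus\alpha)$. By Claims A and B, these members have total weight $O(L/K)=o(1)$.

There are $O(K)$ members of (F3) and (F4) involving $\xi$, each of weight $O(K^{-2})$. Their total weight is also $o(1)$.

Suppose $\xi$ is an edge variable. It does not occur in (F2). The members of (F1) involving it have total weight at most
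$$\frac{9N}{K}\binom{2K}{50}\Big(\frac9K\Big)^{50}\le\frac{9N}{K}\cdot\frac{18^{50}}{50!}\le\frac1{17}\cdot\frac{9N}{K},$$
because $50!\ge\sqrt{100\pi}\,(50/e)^{50}>17\cdot18^{50}$. The left side of (1) is therefore at least
$$\frac{16}{17}\cdot\frac98-o(1)=\frac{18}{17}-o(1)>1.$$

Suppose $\xi=t_v$. It does not occur in (F1). The members of (F2) involving it have total weight at most $N'(K/8)(2/K)^2=\frac14\cdot\frac{2N'}{K}$. The left side of (1) is therefore at least
$$\frac34\cdot\frac32-o(1)=\frac98-o(1)>1.$$

By Lemma 4, some full assignment avoids (F1)–(F5). This proves Theorem 1. ∎

## 6. Proof of Theorem 3

As in [11], we use de Bruijn graphs. The undirected de Bruijn graph $D_{t,m}$ has as vertices the words of length $m\ge2$ over $t$ letters. Two distinct words are adjacent if the last $m-1$ letters of one are the first $m-1$ letters of the other. This graph has $t^m$ vertices and diameter at most $m$, and all its degrees lie between $t-1$ and $2t$. Every word other than the $t^2$ words of the form $abab\cdots$ has degree exactly $2t$.

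**(a)** Take $G=D_{t,r}$ with $t$ large, so that $\Delta=2t$. At least $t^r-t^2$ vertices need pairwise different palettes of size $\Delta+1$. With $\Delta+r+1$ colours, the number of such palettes is
$$\binom{2t+r+1}{r}=\Big(\frac{2^r}{r!}+o(1)\Big)t^r.$$
This is too few, since $2^r<r!$ for $r\ge4$.

**(b)** Put $m=r-2$. Let $\kappa_m=1$ for $m\in\{2,3\}$, and $\kappa_m=2^{-m}$ for $m\ge4$. For infinitely many $D$, there is a graph $F$ with diameter at most $m$, maximum degree at most $D$, and $(\kappa_m+o(1))D^m$ vertices:

- For $m=2$, take the polarity graph of a projective plane. It has $q^2+q+1$ vertices and maximum degree $q+1$, for any prime power $q$ [5, 9].
- For $m=3$, take the polarity graph of a generalised quadrangle. It has $q^3+q^2+q+1$ vertices and maximum degree $q+1$, for $q$ an odd power of 2 [4, 9].
- For $m\ge4$, take a de Bruijn graph.

Take disjoint copies $F_i$ of $F$, indexed by $i\in\mathbb Z_{2m-1}$. For every $x\in V(F)$ and every $i$, add $\lfloor D/m^2\rfloor$ new vertices, each joined to the copies of $x$ in $F_i,\dots,F_{i+m-1}$. For large $D$, the resulting graph $G$ has $\delta=m$ and $\Delta\le(1+1/m)D$. Also $\Delta\to\infty$ as $D\to\infty$.

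Any two $m$-element subsets of $\mathbb Z_{2m-1}$ intersect. So any two new vertices have neighbours in a common copy of $F$, and are at distance at most $m+2=r$. Their palettes are therefore distinct sets of size $m+1$. With $k=\chi''_{a,r}(G)$, this gives
$$\frac{k^{m+1}}{(m+1)!}\ge(1-o(1))\,\frac{(2m-1)\kappa_m}{m^2}\,D^{m+1}.$$
Hence
$$\Big(\frac k\Delta\Big)^{m+1}\ge(1-o(1))\rho_m,\qquad\text{where }\rho_m=\frac{\kappa_m\,m!\,(2-1/m)}{(1+1/m)^m}.$$
We have $\rho_2=4/3$, $\rho_3=135/32$ and $\rho_4=672/625$. For $m\ge5$ we have $\kappa_m m!\ge15/4>e$. So $\rho_m>1$ in every case, which proves (b). ∎

**Remaining questions.** For $r\ge4$, the best additive constant in Theorem 1 lies between $r+2$ and $r+146$, and we do not determine it. For $r\le2$ the degree condition is no restriction, so $r=3$ is the only value for which the optimal $\delta_0$ is not settled here.

## References

1. N. Alon and J. H. Spencer, *The Probabilistic Method*, 2nd ed., Wiley, 2000.
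2. P. N. Balister, A. Kostochka, H. Li and R. H. Schelp, Balanced edge colorings, *J. Combin. Theory Ser. B* 90 (2004), 3–20.
3. T. Coker and K. Johannson, The adjacent vertex distinguishing total chromatic number, *Discrete Math.* 312 (2012), 2741–2750.
4. C. Delorme, Grands graphes de degré et diamètre donnés, *European J. Combin.* 6 (1985), 291–302.
5. P. Erdős, A. Rényi and V. T. Sós, On a problem of graph theory, *Studia Sci. Math. Hungar.* 1 (1966), 215–235.
6. H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992), 1893–1901.
7. H. Hatami, $\Delta+300$ is a bound on the adjacent vertex distinguishing edge chromatic number, *J. Combin. Theory Ser. B* 95 (2005), 246–256.
8. P. E. Haxell, A note on vertex list colouring, *Combin. Probab. Comput.* 10 (2001), 345–347.
9. M. Miller and J. Širáň, Moore graphs and beyond: a survey of the degree/diameter problem, *Electron. J. Combin.*, Dynamic Survey DS14.
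10. M. Molloy and B. Reed, A bound on the total chromatic number, *Combinatorica* 18 (1998), 241–280.
11. J. Przybyło, Distant set distinguishing total colourings of graphs, *Electron. J. Combin.* 23(2) (2016), #P2.54; arXiv:1508.05834.
12. M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, *Electron. J. Combin.* 27(3) (2020), #P3.43.
13. I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, *SIAM J. Discrete Math.* 36 (2022), 1663–1677.
14. *Asymptotically Optimal Weighted Edge Colorings via Local Bin Packing*, arXiv:2611.03190 (2026).
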